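\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Optimal partitions in $C^1$ and convex domains]{Partial regularity up to the boundary for spectral optimal partitions in $C^1$ and convex domains}
\author{Claude}
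\date{Autonomous unpublished manuscript}

\begin{abstract}
We study partitions that minimize the sum of the first Dirichlet eigenvalues, with no Dini condition on the fixed boundary. In every $C^1$ domain and every convex domain, we prove that the interior singular set, together with the whole set where the free interface touches the boundary, has Minkowski dimension at most $d-2$. This bound is optimal. As a consequence, the traces of the cells cover almost all of the boundary and the cells have finite perimeter. In $C^1$ domains we also prove that the contact points of frequency two form a bi-H\"older manifold, which the interface reaches orthogonally. Almgren's frequency is not known to be bounded in this setting. The main tool is a cone-splitting principle whose constants do not depend on the frequency, and whose proof uses only inner and outer variations.
\end{abstract}

\maketitle

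\section{Introduction and state of the art}

Fix integers $d,N\ge2$ and a bounded, connected, Lipschitz open set $D\subset\R^d$. The spectral optimal partition problem asks for disjoint open sets $\Omega_1,\dots,\Omega_N\subset D$ that minimize $\sum_i\lambda_1(\Omega_i)$. We work with its functional form
\begin{equation}\label{eq:problem}
\min\Big\{\sum_{i=1}^N\frac{\int_D|\nabla u_i|^2}{\int_Du_i^2}\ :\ u_i\in H^1_0(D)\setminus\{0\},\ u_i\ge0,\ u_iu_j=0\text{ for }i\ne j\Big\}.
\end{equation}
Throughout, $u=(u_1,\dots,u_N)$ is a minimizer with $\int_D u_i^2=1$, extended by zero to $\R^d$. We put
\[
\Omega_i:=\{u_i>0\},\qquad \lambda_i:=\int_D|\nabla u_i|^2,\qquad \Lambda:=\max_i\lambda_i,\qquad \hat u_i:=u_i-\sum_{j\ne i}u_j .
\]

\subsection*{Interior regularity}
We use the following results of Conti, Terracini and Verzini \cite{CTV} and of Caffarelli and Lin \cite{CL}. They are collected in \cite[Sections 1 and 4]{OV}.

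\begin{theorem}[\cite{CTV,CL}]\label{thm:known}
A minimizer $u$ is locally Lipschitz in $D$ and satisfies
\begin{equation}\label{eq:extremality}
-\Delta u_i\le\lambda_iu_i,\qquad -\Delta\hat u_i\ge\lambda_iu_i-\sum_{j\ne i}\lambda_ju_j\qquad\text{in }D.
\end{equation}
The free interface $\cF(u):=D\cap\bigcup_i\partial\Omega_i$ equals $\{x\in D:u(x)=0\}$ and has empty interior.
\end{theorem}

It is also known that $\cF(u)$ is a smooth hypersurface outside a relatively closed set $\mathcal S(u)$ of Hausdorff dimension at most $d-2$ \cite{CL}. Alper \cite{Alper} proved that $\mathcal S(u)$ is rectifiable. These results are local in $D$, and they leave open how the interface accumulates at $\partial D$.

\subsection*{Regularity at the fixed boundary}
Ognibene and Velichkov \cite{OV} began the study of the contact set
\[
\cF_{\partial D}(u):=\overline{\cF(u)}\cap\partial D .
\]
They assume that the normal to $\partial D$ satisfies an iterated Dini condition, and they show that the frequency is then almost monotone at boundary points. They deduce that $\cF_{\partial D}(u)$ has empty interior in $\partial D$, and that its points of frequency two form a $C^1$ manifold of dimension $d-2$. Their results do not bound the size of the remaining contact points, and do not cover general $C^1$ or convex domains.

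In a $C^1$ domain, the available estimates let the frequency grow by a factor $1+o(1)$ at each dyadic scale. These factors need not have a finite product. Blow-up sequences may therefore lack compactness, and Federer's dimension reduction does not apply.

\subsection*{The linear case}
For one harmonic function vanishing on a piece of the boundary, the corresponding question is boundary unique continuation. It was solved in convex domains by Adolfsson, Escauriaza and Kenig \cite{AEK}, and in Dini domains by Adolfsson and Escauriaza \cite{AE}. Quantitative versions are in \cite{McC,KZ}. Tolsa \cite{Tolsa} treated $C^1$ domains and Lipschitz domains with small constant, building on the combinatorial method of Logunov \cite{Log}. Gallegos \cite{Gal} showed that in such domains the boundary points near which the function changes sign have dimension less than $d-1$. The size of nodal sets up to the boundary is estimated in \cite{LMNN} and, for quasiconvex domains, in \cite{ZZ}.

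The results in $C^1$ domains rely on quantitative uniqueness for the Cauchy problem for a linear equation. When $N\ge3$, no signed combination of the components solves such an equation across a triple junction.

\section{Main results}

We consider domains that satisfy a one-sided condition, in the spirit of \cite{ZZ}.

\begin{definition}\label{def:domain}
Let $L,\eps\ge0$. We say that $D$ has an \emph{$(L,\eps)$-chart} in $B_r(x)$ if, after a rigid motion taking $x$ to $0$, we have $D\cap B_r=\{y_d>\varphi(y')\}\cap B_r$, where $\varphi\colon\R^{d-1}\to\R$ is $L$-Lipschitz and
\begin{equation}\label{eq:chord}
\varphi\big((1-t)y'+tw'\big)\le(1-t)\varphi(y')+t\varphi(w')+\eps\,t(1-t)|y'-w'|
\end{equation}
for $|y'|,|w'|<r$ and $t\in[0,1]$. A ball contained in $D$ has such a chart, with $\varphi$ constant.

Let $K\subset\overline D$ be compact. We call $D$ \emph{$(L,\eps)$-convex along $K$} if, for some $r_0>0$, it has an $(L,\eps)$-chart in $B_{r_0}(x)$ for every $x\in K$. We call $D$ \emph{approximately convex along $K$} if this holds for some $L$ and every $\eps>0$. When $K=\overline D$ we omit the words ``along $K$''.
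\end{definition}

Every $L$-Lipschitz function satisfies \eqref{eq:chord} with $\eps=2L$. Moreover, \eqref{eq:chord} is unchanged if an affine function is added to $\varphi$. Hence every $C^1$ domain is approximately convex. So is every convex domain, with $\eps=0$.

\begin{definition}\label{def:regular}
We say that $u$ is \emph{regular in a ball} $B$ if one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\cF(u)\cap B=\emptyset$.
\item $B\subset D$, only two components $u_j,u_k$ are nonzero in $B$, $\nabla(u_j-u_k)\ne0$ on $\cF(u)\cap B$, and $\cF(u)\cap B$ lies in the graph of a $1$-Lipschitz function over a hyperplane.
\end{enumerate}
We set $\Sigma_r(u):=\{x\in\overline D: u\text{ is not regular in }B_r(x)\}$ and $\Sigma(u):=\bigcap_{r>0}\Sigma_r(u)$.
\end{definition}

In case (b), $u_j-u_k$ is of class $C^{2,\alpha}$ by \eqref{eq:extremality}. The sets $\Sigma_r(u)$ increase with $r$, and $\Sigma(u)=\mathcal S(u)\cup\cF_{\partial D}(u)$. Our main result bounds their size.

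\begin{theorem}[Partial regularity up to the boundary]\label{thm:main}
For every $L\ge0$ and $\delta\in(0,1)$ there is $\eps=\eps(d,N,L,\delta)>0$ with the following property. Let $D$ be $(L,\eps)$-convex along a compact set $K\subset\overline D$, and let $u$ be a minimizer of \eqref{eq:problem}. Then there is a constant $C$ such that, for every $r\in(0,1)$, the set $K\cap\Sigma_r(u)$ can be covered by $Cr^{-(d-2+\delta)}$ balls of radius $r$.
\end{theorem}

The \emph{trace} of the cell $\Omega_i$ is the relatively open set
\[
\omega_i:=\{x\in\partial D: D\cap B_r(x)\subset\Omega_i\text{ for some }r>0\}.
\]

\begin{corollary}\label{cor:main}
Let $D$ be approximately convex, for instance convex or of class $C^1$, and let $u$ be a minimizer of \eqref{eq:problem}. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathcal S(u)\cup\cF_{\partial D}(u)$ has upper Minkowski dimension at most $d-2$;
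\item $\partial D\setminus\cF_{\partial D}(u)$ is the disjoint union of the traces $\omega_i$, these cover $\cH^{d-1}$-almost all of $\partial D$, and $\cF_{\partial D}(u)=\bigcup_i\partial_{\partial D}\omega_i$;
\item $\cH^{d-1}(\cF(u))<\infty$, and every $\Omega_i$ has finite perimeter in $\R^d$.
\end{enumerate}
If instead $D$ has local Lipschitz constant at most $L_0(d,N,\delta)$, the same statements hold with $d-2+\delta$ in \textup{(i)}.
\end{corollary}

\begin{remark}
The exponent $d-2$ cannot be lowered. If $\partial D$ is connected and two traces are nonempty, then $\cF_{\partial D}(u)$ disconnects the Lipschitz manifold $\partial D$. It therefore has positive $\cH^{d-2}$ measure.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} is local. Suppose that $E\subset\partial D$ is closed, has Hausdorff dimension at most $d-2$, and that $D$ is approximately convex along every compact subset of $\overline D\setminus E$. Then $\Sigma(u)$ has Hausdorff dimension at most $d-2$. This covers all Lipschitz polyhedra, including those with reentrant edges.
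\end{remark}

We measure the frequency by the doubling index
\[
\cN(x,r):=\log_2\frac{\int_{B_{2r}(x)}|u|^2}{\int_{B_r(x)}|u|^2},
\]
which equals $d+2\gamma$ for a function that is $\gamma$-homogeneous about $x$. Let $\delta_d>0$ be the dimensional constant of Lemma~\ref{lem:gap}. The \emph{regular part} of the contact set is
\[
\cR_{\partial D}(u):=\Big\{x\in\cF_{\partial D}(u):\liminf_{r\to0}\cN(x,r)<d+4+\delta_d\Big\}.
\]

\begin{theorem}[Regular contact points]\label{thm:regular}
Let $D$ be of class $C^1$. Then $\cR_{\partial D}(u)$ is relatively open in $\cF_{\partial D}(u)$, and every $x_0\in\cR_{\partial D}(u)$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cN(x_0,r)\to d+4$ as $r\to0$.
\item For every $\alpha<1$, a neighborhood of $x_0$ in $\cF_{\partial D}(u)$ is $\alpha$-bi-H\"older homeomorphic to a $(d-2)$-dimensional ball.
\item Exactly two cells meet a small neighborhood of $x_0$, and this neighborhood contains no point of $\mathcal S(u)$.
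\item The unit normal to $\cF(u)$ at $x$ becomes orthogonal to the normal to $\partial D$ at $x_0$ as $x\to x_0$.
\end{enumerate}
\end{theorem}

\subsection*{Further remarks}
The new step is Proposition~\ref{prop:high}. It plays the role of Logunov's simplex and hyperplane lemmas \cite{Log} for a nonlinear problem. Our claims of novelty concern partitions, and we make none for linear equations.

The results have limits. We do not prove that the contact set is rectifiable or has finite $\cH^{d-2}$ measure, and we do not treat arbitrary Lipschitz domains. We also leave open the honeycomb conjecture of \cite{CL} for $N\to\infty$, whose minimax version is the subject of the recent preprint \cite{Zhang}.

\section{Sketch of the proof}

The doubling index is at least $1$, and from one scale to the next it can increase only by a factor close to $1$. Hence, at a given point, the scales at which it loses a fixed \emph{proportion} of its value have small density. We call the other scales pinched. By the counting argument of Cheeger and Naber \cite{CN}, it suffices to show that the non-regular points pinched at a common scale lie near a $(d-2)$-dimensional plane.

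Suppose then that $d$ pinched points span a hyperplane. If their index is bounded, a blow-up depends on one variable, and clean-up lemmas show that $u$ is regular.

If their index $S$ is large, there is no blow-up to take, and we study $|u|^{2/S}$ instead. Pinching forces the mass of $u$ on large spheres to concentrate, exponentially in $S$, along the normal to the hyperplane. We cut $u$ off outside a narrow cone around this normal, and we place the vertex of the cone slightly behind the hyperplane. Seen from this vertex, the logarithm of the mass lies above a chord as a function of the logarithm of the radius. Almgren's computation shows that it is convex, up to an exponentially small error. This is a contradiction.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} contains the variational identities, and Section~\ref{sec:almgren} the monotonicity formula. Section~\ref{sec:cleanup} proves the clean-up lemmas. Section~\ref{sec:blowup} treats pinched points. The main results are proved in Section~\ref{sec:regularity}.

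\subsection{Notation}
We write
\[
\ell(u):=\sum_i\lambda_iu_i^2,\qquad m(x,r):=\log\int_{B_r(x)}|u|^2,\qquad \sD:=s\,\partial_s .
\]
By Theorem~\ref{thm:known}, $m(x,r)$ is finite for $x\in\overline D$. In a chart, $h(y):=y_d-\varphi(y')$ is the height above the boundary. It is $(1+L)$-Lipschitz.

A \emph{rescaled minimizer} is a function $c\,u(x+rOy)$, with $c,r>0$ and $O$ orthogonal. All statements in Sections~\ref{sec:prelim}--\ref{sec:blowup} hold for rescaled minimizers, with $D$ rescaled and $\lambda_i$ replaced by $r^2\lambda_i$.

\section{Preliminaries}\label{sec:prelim}

The zero extension of a nonnegative subsolution in $H^1_0(D)$ is again a subsolution. Thus $-\Delta u_i\le\lambda_iu_i$ in $\R^d$. If $w$ is a sum of some of the components and $\Lambda r^2\le1$, the local maximum principle and Caccioppoli's inequality give
\begin{equation}\label{eq:sub}
\sup_{B_{r/2}(x)}w^2+r^{2-d}\int_{B_{r/2}(x)}|\nabla w|^2\le Cr^{-d}\int_{B_r(x)}w^2\qquad\text{for all }x\in\R^d .
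\end{equation}

The one-sided variations in the next lemma were used in \cite{OV} for $C^1$ domains.

\begin{lemma}[Outer and inner variations]\label{lem:variations}
In the sense of distributions in $\R^d$,
\begin{equation}\label{eq:outer}
\Delta|u|^2=2|\nabla u|^2-2\ell(u).
\end{equation}
Let $\xi\in C^1_c(\R^d;\R^d)$ be such that $y+\tau\xi(y)\notin D$ for all $y\notin D$ and all sufficiently small $\tau>0$. Then
\begin{equation}\label{eq:inner}
\int\Big(2\sum_i\nabla u_i\cdot D\xi\,\nabla u_i-\big(|\nabla u|^2-\ell(u)\big)\dive\xi\Big)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\R^d)$ and small $|\tau|$, the function $(1+\tau\phi)u$ is a competitor in \eqref{eq:problem}. Differentiating at $\tau=0$ gives \eqref{eq:outer}.

The function $u(y+\tau\xi(y))$ vanishes outside $D$. Since $D$ is Lipschitz, its components belong to $H^1_0(D)$, so it is a competitor too. The right derivative of its energy at $\tau=0$ is the left-hand side of \eqref{eq:inner}.
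\end{proof}

\begin{lemma}[Visibility]\label{lem:visible}
Let $p$ and $w$ be points of an $(L,\eps)$-chart, with $w\in D$ and $h(p)\ge\eps|w-p|$. Then the segment $(p,w]$ lies in $D$.
\end{lemma}

\begin{proof}
By \eqref{eq:chord}, $h((1-t)p+tw)\ge(1-t)\big(h(p)-\eps t|w-p|\big)+t\,h(w)>0$ for $0<t\le1$.
\end{proof}

\section{Almgren monotonicity formula}\label{sec:almgren}

We need Almgren's computation in a form localized to a cone.

\begin{lemma}\label{lem:almgren}
Let $p\in\R^d$ and $0\le s_1<s_2$. Let $\zeta\ge0$ be smooth, with $(y-p)\cdot\nabla\zeta=0$ for $|y-p|>s_1$. Assume that, for some $\tau_0>0$,
\begin{equation}\label{eq:admissible}
y+\tau(y-p)\notin D\qquad\text{for all }y\in\big(B_{s_2}(p)\cap\supp\zeta\big)\setminus D\text{ and }0\le\tau\le\tau_0 .
\end{equation}
Then $H(s):=s^{1-d}\int_{\partial B_s(p)}\zeta|u|^2$ belongs to $W^{2,1}_{\rm loc}(s_1,s_2)$. At almost every $s$ with $H(s)>0$,
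\begin{equation}\label{eq:convexity}
H\,\sD^2\log H\ge4s^{1-d}\int_{\partial B_s(p)}\zeta\,\Big|(y-p)\cdot\nabla u-\frac{\sD H}{2H}\,u\Big|^2-4\Lambda s^{2-d}\int_{B_s(p)}\zeta|u|^2-\mathcal E(s),
\end{equation}
where
\[
\mathcal E(s):=C_d\,s^{2-d}\bigg(\int_{B_s(p)}\Big(s|\nabla\zeta|\big(|\nabla u|^2+\Lambda|u|^2\big)+|\Delta\zeta||u|^2\Big)+s\int_{\partial B_s(p)}|\Delta\zeta||u|^2\bigg).
\]
\end{lemma}

\begin{proof}
Let $p=0$ and $E(s):=s^{2-d}\int_{B_s}\zeta\,(|\nabla u|^2-\ell(u))$. Since $\partial_r\zeta=0$ on $\partial B_s$, \eqref{eq:outer} gives
\begin{equation}\label{eq:DH}
\sD H=2s^{2-d}\int_{\partial B_s}\zeta\,u\cdot\partial_ru=2E(s)-s^{2-d}\int_{B_s}|u|^2\Delta\zeta .
\end{equation}
The last expression is locally absolutely continuous in $s$.

By \eqref{eq:admissible}, we may use \eqref{eq:inner} with $\xi=\kappa(|y|)\zeta(y)y$, where $\kappa\ge0$ is a smooth approximation of the indicator of $[0,s]$. For almost every $s$ the limit is
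\[
s\int_{\partial B_s}\zeta\big(|\nabla u|^2-\ell(u)-2|\partial_ru|^2\big)\ge\int_{B_s}\zeta\big((d-2)|\nabla u|^2-d\,\ell(u)\big)-3s\int_{B_s}|\nabla\zeta|\big(|\nabla u|^2+\ell(u)\big).
\]
Therefore
\[
\sD E\ge2s^{3-d}\int_{\partial B_s}\zeta|\partial_ru|^2-2s^{2-d}\int_{B_s}\zeta\,\ell(u)-3s^{3-d}\int_{B_s}|\nabla\zeta|\big(|\nabla u|^2+\ell(u)\big).
\]
Now differentiate \eqref{eq:DH} and subtract $(\sD H)^2/H$. By the first equality in \eqref{eq:DH}, the quantity $4s^{3-d}\int_{\partial B_s}\zeta|\partial_ru|^2-(\sD H)^2/H$ equals the first term on the right of \eqref{eq:convexity}.
\end{proof}

\begin{corollary}\label{cor:convex}
Let $p\in\overline D$, $\zeta\equiv1$ and $\Lambda s_2^2\le1$. Then $\sD m(p,s)\ge1$ on $(0,s_2)$. If \eqref{eq:admissible} holds, then $m(p,s)+\Lambda s^2$ is a convex function of $\log s$ on $(0,s_2)$, and
\begin{equation}\label{eq:defect}
\sD^2\big(\log H+\Lambda s^2\big)\ge\frac{4s^{1-d}}H\int_{\partial B_s(p)}\Big|(y-p)\cdot\nabla u-\frac{\sD H}{2H}\,u\Big|^2 .
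\end{equation}
\end{corollary}

\begin{proof}
Let $V(s):=\int_{B_s(p)}|u|^2=s^d\int_0^1t^{d-1}H(ts)\,dt$. Identity \eqref{eq:DH} does not use \eqref{eq:admissible}, and it gives $\sD H\ge-2\Lambda s^{2-d}V$. Integrating, we find
\[
\sup_{(0,s]}H\le H(s)+\frac{\Lambda s^2}d\sup_{(0,s]}H .
\]
Hence $V(s)\le s^dH(s)/(d-\Lambda s^2)\le s^dH(s)$. This proves $H>0$ and $\sD m=s^dH/V\ge1$. It also turns \eqref{eq:convexity} into \eqref{eq:defect}.

For each $t\in(0,1)$, the function
\[
H(ts)e^{\Lambda s^2}=H(ts)e^{\Lambda t^2s^2}\cdot e^{\Lambda(1-t^2)s^2}
\]
is log-convex in $\log s$. By H\"older's inequality, so is $V(s)e^{\Lambda s^2}$.
\end{proof}

In particular,
\begin{equation}\label{eq:lower}
\cN(x,r)\ge1\qquad\text{whenever }x\in\overline D\text{ and }4\Lambda r^2\le1 .
\end{equation}

By Lemma~\ref{lem:visible}, condition \eqref{eq:admissible} holds inside a chart as soon as $h(p)\ge2\eps s_2$. We reach the other centers by a small vertical shift, as in \cite{Tolsa}, using
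\begin{equation}\label{eq:shift}
m(p,s-|x-p|)\le m(x,s)\le m(p,s+|x-p|).
\end{equation}

\begin{lemma}[Almost monotonicity]\label{lem:almost}
For $\rho\in(0,1/2]$ and $\sigma>0$ there is $\eps_1=\eps_1(\rho,\sigma)>0$ with the following property. If $x\in\overline D$, $\Lambda r^2\le\eps_1$, and $D$ has an $(L,\eps_1)$-chart in $B_{10r}(x)$, then
\[
\cN(x,t)\le(1+\sigma)\,\cN(x,r)\qquad\text{for }\rho r\le t\le r/2 .
\]
\end{lemma}

\begin{proof}
Let $b:=6\eps_1r$ and $p:=x+be_d$. The function $f(s):=m(p,s)+\Lambda s^2$ is convex in $\log s$ on $(0,3r)$. By \eqref{eq:shift},
\[
\cN(x,t)\log2\le f(2t+b)-f(t-b),\qquad \cN(x,r)\log2\ge f(2r-b)-f(r+b)-4\Lambda r^2 .
\]
Each endpoint of $[t-b,2t+b]$ is smaller than the corresponding endpoint of $[r+b,2r-b]$. So the mean slope of $f$ in the variable $\log s$ is no larger on the first interval than on the second. Both intervals have logarithmic length $\log2+O(\eps_1/\rho)$. The additive error $4\Lambda r^2$ is absorbed by \eqref{eq:lower}.
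\end{proof}

\section{Clean-up lemmas}\label{sec:cleanup}

The first lemma adapts the iteration that De Silva and Savin \cite{DS} use for the boundary Harnack principle.

\begin{lemma}[One-phase boundary points]\label{lem:clean1}
There is $\delta_1=\delta_1(d,L)\in(0,1/2)$ with the following property. Let $x\in\partial D$ and $\Lambda r^2\le1$, and let $D$ be an $L$-Lipschitz epigraph in $B_r(x)$. Put $w:=\sum_{i\ge2}u_i$. Suppose that, for some $\mu>0$,
\begin{equation}\label{eq:clean1}
w\le\mu\ \text{ in }B_r(x),\qquad \hat u_1\ge\mu\ \text{ in }B_r(x)\cap\{h\ge\delta_1r\}.
\end{equation}
Then $u_1(x+te_d)>0$ for $0<t<r$.
\end{lemma}

\begin{proof}
It suffices to show that \eqref{eq:clean1} implies the same statement with $r/2$ and $\kappa\mu$ in place of $r$ and $\mu$, for some $\kappa=\kappa(d,L)\in(0,1)$. Normalize $x=0$ and $r=\mu=1$.

By segregation, $w$ vanishes in $B_1$ outside the layer $\{0<h<\delta_1\}$, which has measure at most $C\delta_1$. By \eqref{eq:sub}, $w\le\omega:=C\delta_1^{1/2}$ in $B_{7/8}$. Hence $\hat u_1+\omega\ge0$ in $B_{7/8}$, and $-\Delta(\hat u_1+\omega)\ge-\omega$ in $D\cap B_{7/8}$.

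Let $y\in B_{1/2}$ satisfy $\delta_1/2\le h(y)<\delta_1$. Join $y$ to $y+\delta_1e_d$ by a chain of at most $C(L)$ balls of radius $c(L)\delta_1$ in $D\cap B_{7/8}$. On the last ball, $\hat u_1\ge1$. The mean value inequality along the chain gives $\hat u_1(y)\ge c_0-C\omega$. Here $c_0\in(0,1)$ and $C$ depend only on $d$ and $L$. Take $\kappa:=c_0/2$ and $\delta_1$ small.
\end{proof}

The next lemma is a scale-invariant form of the interior clean-up in \cite{CL,OV}.

\begin{lemma}[Two-phase interior points]\label{lem:clean2}
There is $\epsilon_0=\epsilon_0(d)>0$ with the following property. Let $B_2\subset D$ and $\Lambda\le\epsilon_0^2$. Put $v:=u_1-u_2$ and $w:=\sum_{i\ge3}u_i$. If $|v-e\cdot y|+w\le\epsilon_0$ in $B_2$ for some unit vector $e$, then $w=0$ in $B_1$ and $u$ is regular in $B_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:extremality},
\begin{equation}\label{eq:pm}
-\Delta(\pm v-w)\ge-\Lambda|u| .
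\end{equation}
Fix $x\in B_1$ with $v(x)=0$. Let $r_k:=\vartheta^k/2$ and $\epsilon_k':=2^{2-k}\epsilon_0$, where $\vartheta=\vartheta(d)\le1/4$ is chosen below. We claim that there are vectors $a_k$, with $a_0=e$ and $|a_{k+1}-a_k|\le C\epsilon_k'$, such that
\[
|v-a_k\cdot(y-x)|+w\le\epsilon_k'r_k\qquad\text{in }B_{r_k}(x).
\]
The case $k=0$ follows from the hypothesis. For the inductive step, rescale so that $x=0$ and $r_k=1$, and write $\epsilon=\epsilon_k'$. Then $\Lambda\le\epsilon^2$ and $|a_k|\ge1/2$.

Since $\{w>0\}\subset\{v=0\}\subset\{|a_k\cdot y|\le\epsilon\}$, \eqref{eq:sub} gives $w\le C\epsilon^{3/2}$ in $B_{1/2}$. Let $g$ be the harmonic replacement of $v$ in $B_{1/2}$. By \eqref{eq:pm} and the maximum principle, $|v-g|\le C\epsilon^{3/2}$. In particular $|g(0)|\le C\epsilon^{3/2}$. Also $|g-a_k\cdot y|\le\epsilon$. With $a_{k+1}:=\nabla g(0)$ we obtain
\[
|v-a_{k+1}\cdot y|+w\le C\epsilon\vartheta^2+C\epsilon^{3/2}\le\epsilon\vartheta/2\qquad\text{in }B_\vartheta ,
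\]
provided that first $\vartheta$ and then $\epsilon_0$ are small. This proves the claim.

It follows that $|v(y)-e\cdot(y-x)|\le C\epsilon_0|y-x|$ for all $y\in B_1$ and all zeros $x\in B_1$ of $v$. So $\{v=0\}\cap B_1$ lies in a $1$-Lipschitz graph. This set contains the open set $\{w>0\}\cap B_1$, which must then be empty. Finally, $|\nabla v-e|\le C\epsilon_0$ at the zeros of $v$.
\end{proof}

We now consider rescaled minimizers $u^n$ with $\Lambda_n\to0$. Assume that their domains $D_n$ coincide, in balls exhausting $\R^d$, with the epigraphs of $L$-Lipschitz functions $\varphi_n$. Assume also that $\varphi_n$ converges locally uniformly, possibly to $-\infty$, and let $D_\infty$ be the limit epigraph.

Suppose that $u^n\to U$ in $L^2_{\rm loc}(\R^d)$. By \eqref{eq:sub}, $u^n$ is locally bounded in $L^\infty\cap H^1$. The limit $U$ is nonnegative and segregated, it vanishes almost everywhere outside $D_\infty$, and
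\begin{equation}\label{eq:limit}
\Delta U_i\ge0\ \text{ in }\R^d,\qquad \Delta\hat U_i\le0\ \text{ in }D_\infty .
\end{equation}

\begin{lemma}[Stability]\label{lem:stability}
In this setting, let $x\in\overline{D_\infty}$ satisfy one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Near $x$, only $U_1$ is nonzero, and $U_1>0$ in $D_\infty$.
\item $x\in D_\infty$, only $U_1$ and $U_2$ are nonzero near $x$, $(U_1-U_2)(x)=0$ and $\nabla(U_1-U_2)(x)\ne0$.
\end{enumerate}
Then there is $r>0$ such that, for all large $n$, $u^n$ is regular in $B_r(x)$ and its other components vanish there.
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, the other components tend to zero uniformly near $x$.

In case (a), $U_1$ is harmonic in $D_\infty$ near $x$. The function $(U_1-\hat u^n_1)^+$ is a subsolution there, up to an error that tends to zero uniformly. It tends to zero in $L^2$, hence locally uniformly. This settles the case $x\in D_\infty$.

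If $x\in\partial D_\infty$, fix $r$ so small that (a) holds in $B_{4r}(x)$. For large $n$, \eqref{eq:clean1} holds at every point of $\partial D_n\cap B_r(x)$, with a fixed $\mu>0$. By Lemma~\ref{lem:clean1}, $u_1^n>0$ in $D_n\cap B_{c(L)r}(x)$.

In case (b), $U_1-U_2$ is harmonic near $x$. By \eqref{eq:pm} and the same argument, $u^n_1-u^n_2\to U_1-U_2$ uniformly near $x$. After a fixed small rescaling about $x$, Lemma~\ref{lem:clean2} applies.
\end{proof}

\section{Blow-up analysis at pinched points}\label{sec:blowup}

\begin{definition}
A point $x\in\overline D$ is \emph{$\eta$-pinched at scale $r$} if
\[
\cN(x,\eta r)\ge(1-\eta)\,\cN(x,r/\eta).
\]
Points $x_0,\dots,x_{d-1}$ are \emph{$\rho$-independent} if each $x_j$ with $j\ge1$ has distance at least $\rho$ from the affine span of $x_0,\dots,x_{j-1}$.

An \emph{admissible sequence} consists of numbers $\eta_n\to0$ and rescaled minimizers $u^n$ such that $\Lambda_n\le\eta_n^4$ and $D_n$ has an $(L,\eta_n^4)$-chart in $B_{10/\eta_n}$.
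\end{definition}

We usually omit the index $n$.

\begin{lemma}\label{lem:pinched}
Along an admissible sequence, let $x_n\in\overline{D_n}\cap B_1$ be $\eta_n$-pinched at scale $1$. Put $S_n:=\cN(x_n,1/\eta_n)$. Then, locally uniformly in $s\in(0,\infty)$,
\begin{equation}\label{eq:power}
m(x_n,s)-m(x_n,1)=(\log s+o(1))\,S_n .
\end{equation}
Suppose in addition that $S_n\to S<\infty$, $x_n\to x$ and $m(x_n,1)=0$. Then a subsequence of $u^n$ converges in $L^2_{\rm loc}$ to some $U\ne0$ that is homogeneous about $x$ of degree $\gamma=(S-d)/2$.
\end{lemma}

\begin{proof}
Let $b:=6\eta^3$ and $p:=x_n+be_d$. The function $f(s):=m(p,s)+\Lambda s^2$ is convex in $\log s$ on $(0,3/\eta)$. We use \eqref{eq:shift} and \eqref{eq:lower} as in Lemma~\ref{lem:almost}. The mean slope of $f$ on $[\eta-b,2\eta+b]$ is at least $(1-o(1))\cN(x_n,\eta)$. Its mean slope on $[1/\eta+b,2/\eta-b]$ is at most $(1+o(1))S_n$. By pinching and convexity,
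\begin{equation}\label{eq:slope}
\sD f=(1+o(1))S_n\qquad\text{uniformly on }[3\eta,1/\eta].
\end{equation}
Together with \eqref{eq:shift}, this gives \eqref{eq:power}.

In the bounded case, \eqref{eq:power} and \eqref{eq:sub} give a subsequence that converges strongly in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$. The limit $U$ is nonzero. Let $H$ be centered at $p$, with $\zeta\equiv1$. Since $\sD m(p,s)=s^dH(s)e^{-m(p,s)}$, \eqref{eq:slope} shows that $H(s)\to Ss^{S-d}$ locally uniformly.

The function $\log H+\Lambda s^2$ is convex in $\log s$, so $\sD\log H\to2\gamma$ locally uniformly. Integrating \eqref{eq:defect}, we see that $(y-p)\cdot\nabla u^n-\gamma u^n\to0$ in $L^2$ on every annulus about $x$. Hence $(y-x)\cdot\nabla U=\gamma U$.
\end{proof}

Suppose that $x_0=0,x_1,\dots,x_{d-1}\in\overline{D_n}\cap B_1$ are all $\eta_n$-pinched at scale $1$. Normalize $u^n$ so that $m(x_0,1)=0$, and write $S:=\cN(x_0,1/\eta_n)$. For fixed $T>1$ we have
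\[
m(x_0,T-1)\le m(x_j,T)\le m(x_0,T+1).
\]
Apply \eqref{eq:power} at each $x_j$ with the radii $T$ and $2T$. Let first $n\to\infty$ and then $T\to\infty$. We obtain $\cN(x_j,1/\eta_n)/S\to1$ and $m(x_j,1)/S\to0$. Therefore
\begin{equation}\label{eq:common}
m(x_j,s)=(\log s+o(1))\,S\qquad\text{locally uniformly in }s,\text{ for every }j .
\end{equation}

\begin{proposition}[No splitting at high frequency]\label{prop:high}
If, in addition, the points $x_j$ are $\rho$-independent for a fixed $\rho>0$, then $S$ is bounded along the sequence.
\end{proposition}

\begin{proof}
Suppose that $S\to\infty$ along a subsequence. Translate so that the barycenter of the points $x_j$ is the origin. Then $|x_j|\le2$, and repeated use of \eqref{eq:chord} gives $h(0)\ge-C\eta^4$.

Let $\Pi$ be the hyperplane spanned by the $x_j$, and let $\nu$ be a unit normal to $\Pi$. Write $y=\bar y+y_\nu\nu$ with $\bar y\in\Pi$. The simplex with vertices $x_j$ contains a ball of $\Pi$ centered at $0$, of radius $c=c(d,\rho)\in(0,1]$. Hence
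\begin{equation}\label{eq:simplex}
\min_j|y-x_j|^2\le|y|^2-2c|\bar y|+4 .
\end{equation}
Fix $\theta>0$ with $4(1+L)\theta+\theta^2\le1/200$, and set
\[
t:=\frac{c\,\theta}{40},\qquad \beta:=4(1+L)\theta t\le\frac t{200}.
\]
The number $A$ below is large, depending only on $d$, $L$ and $\rho$. The index $n$ is large depending on $A$. Constants in $O(1/A)$ depend only on $d$, $L$ and $\rho$.

\emph{Step 1. Pointwise upper bounds.}
Let $G(y):=|u(y)|^2+\int_{B_{1/A}(y)}|\nabla u|^2$. By \eqref{eq:sub},
\[
G(y)\le C_A\exp m\big(x_j,|y-x_j|+2/A\big)\qquad\text{for every }j .
\]
Since $S\to\infty$, \eqref{eq:common} gives $G(y)^{1/S}\le\min_j|y-x_j|+3/A$ in $B_{10A}$. In particular $G^{1/S}\le|y|+3$ there. By \eqref{eq:simplex},
\begin{equation}\label{eq:upper}
G(y)^{1/S}\le|y|-c\,\frac{|\bar y|}{|y|}+\frac{19}A\qquad\text{for }A/8\le|y|\le10A .
\end{equation}

\emph{Step 2. The mass concentrates near the axis.}
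The point $be_d$, with $b:=C\eta^3$, is an admissible center for Corollary~\ref{cor:convex} up to radius $3/\eta$. So $f(s):=m(be_d,s)+\Lambda s^2$ is convex in $\log s$. For fixed $T>2A$, \eqref{eq:shift} and \eqref{eq:common} give $f(T)=(\log T+O(1/T)+o(1))S$, and likewise at $2T$. By convexity,
\begin{align*}
f(2A-b)&\ge f(T)-\big(f(2T)-f(T)\big)\log_2\frac T{2A-b}\\
&=\Big(\log2A+O\Big(\frac{\log T}T\Big)+o(1)\Big)S .
\end{align*}
Taking $T$ large, we obtain $\int_{B_{2A}}|u|^2\ge(2A-1/A)^S$.

The points where $|u|^{2/S}\le2A-2/A$ contribute a vanishing fraction of this integral. By Step 1, all other points of $B_{2A}$ satisfy $|y|\ge2A-21/A$ and $|\bar y|\le42/c$. We can therefore choose the sign of $\nu$ so that
\begin{equation}\label{eq:mass}
\int_{\mathcal T}|u|^2\ge\frac13\Big(2A-\frac1A\Big)^S,\qquad \mathcal T:=\Big\{2A-\frac{21}A\le|y|\le2A,\ |\bar y|\le\frac{42}c,\ y_\nu>0\Big\}.
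\end{equation}

\emph{Step 3. A cone with shifted vertex.}
Let $p:=-t\nu+\beta e_d$. Let $\zeta\colon\R^d\to[0,1]$ be the product of the following two smooth cutoffs.
\begin{itemize}
\item The first depends only on the angle between $y-p$ and $\nu$. It equals $1$ for angles up to $\theta/2$ and vanishes for angles beyond $\theta$.
\item The second depends only on $|y-p|$. It vanishes for $|y-p|\le A/4$ and equals $1$ for $|y-p|\ge A/2$.
\end{itemize}
The $C^2$ norm of $\zeta$ can be taken independent of $n$.

We check \eqref{eq:admissible} with $s_2=5A$. If $y\in\supp\zeta$, then $y_\nu\ge1$ and $|\bar y|\le2\theta y_\nu$. Moreover
\[
y-p=\Big(1+\frac t{y_\nu}\Big)(y-z),\qquad\text{where }z:=\frac{t\bar y/y_\nu+\beta e_d}{1+t/y_\nu}.
\]
The height of $z$ satisfies
\[
h(z)\ge h(0)+\frac{\beta-2(1+L)\theta t}{1+t/y_\nu}\ge(1+L)\theta t-C\eta^4 .
\]
For $0\le\tau\le1$, the point $y$ lies on the segment from $z$ to $w:=y+\tau(y-p)$, and $|w-z|\le12A$. For large $n$, Lemma~\ref{lem:visible} shows that $w\in D$ implies $y\in D$. So Lemma~\ref{lem:almgren} applies on $(A/2,5A)$.

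\emph{Step 4. Bounds for $H$ and $\mathcal E$.}
Let $y\in\supp\zeta$ and $s:=|y-p|\le5A$. Then
\[
|y|\le|y-p-t\nu|+\beta\le s-t\cos\theta+\frac{t^2}{2s}+\beta .
\]
For large $A$ it follows that $|y|+19/A\le s-0.99\,t$. By \eqref{eq:upper},
\begin{equation}\label{eq:Hupper}
H(s)^{1/S}\le s-0.98\,t\qquad\text{for }A/4\le s\le4A .
\end{equation}

If the angle between $y-p$ and $\nu$ is at least $\theta/2$, then $|\bar y|\ge\theta|y|/4$. In this case \eqref{eq:upper} gives $G(y)^{1/S}\le s-c\theta/4=s-10t$. At all other points of $\supp\nabla\zeta$ we have $s\le A/2$, and so $G(y)^{1/S}\le A/2$. Covering $\supp\nabla\zeta\cap B_s(p)$ by balls of radius $1/A$ centered in that set, we obtain
\begin{equation}\label{eq:Eupper}
\mathcal E(s)\le C_A(s-10t)^S\qquad\text{for }A\le s\le4A .
\end{equation}

On $\mathcal T$ we have $\zeta=1$ and $\big||y-p|-2A-t\big|\le\beta+O(1/A)$. By \eqref{eq:mass}, there is a radius $s_0\in[2A,2A+2t]$ with $s_0\le2A+t+\beta+O(1/A)$ and
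\begin{equation}\label{eq:Hlower}
H(s_0)^{1/S}\ge2A-2/A\ge s_0-1.01\,t .
\end{equation}

\emph{Step 5. The contradiction.}
For $\tau\in[-1,1]$ put $s:=2^{1+\tau}A$, and define
\[
F(\tau):=\frac1S\log H(s)-\log s,\qquad \psi(\tau):=\frac tA\big(-0.58+0.37\,\tau-0.02\,\tau^2\big).
\]
By \eqref{eq:Hupper},
\[
F(-1)\le-0.98\,\frac tA<\psi(-1),\qquad F(1)\le-0.245\,\frac tA<\psi(1).
\]
The radius $s_0$ corresponds to some $\tau_0\in[0,0.01]$. By \eqref{eq:Hlower}, $F(\tau_0)\ge-0.51\,t/A>\psi(\tau_0)$. Hence $F-\psi$ has a positive maximum at an interior point $\tau_*$. Let $s_*$ be the corresponding radius.

Since $\psi\ge-t/A$, we have $H(s_*)^{1/S}\ge s_*-4t$. By \eqref{eq:Eupper}, $\mathcal E(s)\le H(s)$ for $s$ near $s_*$, once $n$ is large.

Next we show that $H(s)\le H(s_*)$ for all $s\le s_*$. The function $\log s+\psi$ is increasing, so for $s\in[A,s_*]$ this follows from the maximality of $\tau_*$. For $s\in[A/4,A]$, \eqref{eq:Hupper} gives
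\[
H(s)^{1/S}\le A-0.98\,t\le Ae^{\psi(-1)}\le H(s_*)^{1/S}.
\]
For $s<A/4$ we have $H(s)=0$. Thus $\int_{B_s(p)}\zeta|u|^2\le C_AH(s)$ for $s$ near $s_*$.

Now \eqref{eq:convexity} gives $\sD^2\log H\ge-C_A$ almost everywhere near $s_*$. There,
\[
(F-\psi)''\ge-\frac{C_A}S+0.04\,\frac tA>0
\]
for large $n$. So $F-\psi$ is strictly convex near its interior maximum point, which is impossible.
\end{proof}

\begin{proposition}[Cone splitting, uniformly in the frequency]\label{prop:splitting}
For every $\rho\in(0,1/2)$ there is an integer $q=q(d,N,L,\rho)\ge1$ such that the following holds with $\eta:=\rho^q$. Let $u$ be a rescaled minimizer with $\Lambda\le\eta^4$, whose domain has an $(L,\eta^4)$-chart in $B_{10/\eta}$. Let $x_0=0,x_1,\dots,x_{d-1}\in\overline D\cap B_1$ be $\rho$-independent and $\eta$-pinched at scale $1$. Then $u$ is regular in $B_\eta$.
\end{proposition}

\begin{proof}
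If no $q$ works, we obtain an admissible sequence of counterexamples. By Proposition~\ref{prop:high}, $S$ is bounded. Passing to a subsequence, the points $x_j$, the domains and the normalized functions converge. By Lemma~\ref{lem:pinched} and \eqref{eq:common}, the limit $U\ne0$ satisfies
\[
(y-x_j)\cdot\nabla U=\gamma U\qquad\text{for every }j,
\]
with the same $\gamma$. The limit points span a hyperplane $\Pi=\{y_\nu=0\}$. Subtracting these equations shows that $U$ is invariant along $\Pi$. Hence $U=|y_\nu|^\gamma v^\pm$ on $\{\pm y_\nu>0\}$, where each vector $v^\pm$ has at most one nonzero entry.

We may assume that the first entry of $v^+$ is $a>0$. Then $\{y_\nu>0\}\subset D_\infty$. By \eqref{eq:limit}, $U_1$ is harmonic in this half-space, so $\gamma\in\{0,1\}$. There are three cases.
\begin{itemize}
\item If $\gamma=0$, then $U$ is constant because $U\in H^1_{\rm loc}$. Hence $D_\infty=\R^d$.
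\item If $\gamma=1$ and $\Pi\cap D_\infty=\emptyset$, then $D_\infty=\{y_\nu>0\}$ because $D_\infty$ is connected. Only $U_1=a\,y_\nu^+$ is nonzero.
\item If $\gamma=1$ and $\Pi\cap D_\infty\ne\emptyset$, then $\hat U_1$ is superharmonic across a piece of $\Pi$. This forces $v^-$ to have an entry $a'\ge a$ with an index $k\ne1$. Hence $D_\infty=\R^d$ and $\nabla(U_1-U_k)$ is constant and nonzero, since $\Delta\hat U_k\le0$ gives $a\ge a'$.
\end{itemize}
In each case Lemma~\ref{lem:stability} applies at the origin. So $u^n$ is regular in a fixed ball about $0$ for large $n$, a contradiction.
\end{proof}

\section{Size and regularity of the free boundary}\label{sec:regularity}

\subsection{The covering argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $C_0=C_0(d)$ so that the following holds for all $\rho\in(0,1/2)$. Any subset of a ball of radius $r$ can be covered by $C_0\rho^{-d}$ balls of radius $\rho r$ centered in that subset. If the subset lies within $\rho r$ of a $(d-2)$-dimensional plane, then $C_0\rho^{2-d}$ such balls suffice.

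Fix $\rho$ with $2C_0\le\rho^{-\delta/2}$. Let $q$ and $\eta=\rho^q$ be given by Proposition~\ref{prop:splitting}, and set
\[
\sigma:=\frac{\delta\eta}{8q},\qquad \eps:=\min\{\eta^4,\eps_1(\rho,\sigma)\}.
\]
Let $r_k:=\rho^k\bar r$, where $\bar r$ is so small that $10\bar r/\eta\le r_0$ and $4\Lambda\bar r^2\le\eps$. Since $\cN(\cdot,\bar r)$ is continuous on $\overline D$, the number $\cN_0:=\sup_K\cN(\cdot,\bar r)$ is finite.

Let $x\in K$ and $a_k:=\log\cN(x,r_k)-k\log(1+\sigma)$. By Lemma~\ref{lem:almost}, $a_k$ is nonincreasing. By \eqref{eq:lower}, $a_k\ge-k\sigma$.

Call $k$ \emph{bad} for $x$ if $k<q$, or if $x$ is not $\eta$-pinched at scale $r_k$. In the second case $a_{k-q}-a_{k+q}\ge\eta$. Summing over $k$, the number of bad indices $k<M$ is at most
\begin{equation}\label{eq:bad}
q+\frac{2q}\eta\big(\log\cN_0+\sigma(M+q)\big)\le C+\frac{\delta M}4 ,
\end{equation}
where $C$ does not depend on $x$ or $M$.

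Fix $M$. For $T\subset\{0,\dots,M-1\}$, let $X_T$ be the set of points of $K\cap\Sigma_{\eta r_M}(u)$ whose set of bad indices below $M$ is $T$. We cover $X_T$ inductively by balls of radius $r_k$ centered in $X_T$.

Let $k\notin T$ and $x_0\in X_T$. The function $u$ is not regular in $B_{\eta r_k}(x_0)$. By Proposition~\ref{prop:splitting}, $x_0$ cannot be completed to a family of $d$ points of $X_T\cap B_{r_k}(x_0)$ that is $\rho r_k$-independent. So this set lies within $\rho r_k$ of a $(d-2)$-dimensional plane.

At step $k$ the number of balls is therefore multiplied by at most $C_0\rho^{2-d}$ if $k\notin T$, and by at most $C_0\rho^{-d}$ if $k\in T$. There are at most $2^M$ sets $T$, and those with $X_T\ne\emptyset$ obey \eqref{eq:bad}. Hence $K\cap\Sigma_{\eta r_M}(u)$ is covered by at most
\[
C\,(2C_0)^M\rho^{-(d-2)M-\delta M/2}\le C\rho^{-(d-2+\delta)M}
\]
balls of radius $r_M$. For small $r$, choose $M$ with $\eta r_{M+1}<r\le\eta r_M$. Then $\Sigma_r(u)\subset\Sigma_{\eta r_M}(u)$, and each ball of radius $r_M$ is covered by a bounded number of balls of radius $r$. The remaining values of $r$ are handled by increasing $C$.
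\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Statement (i) follows from Theorem~\ref{thm:main}, since $\delta$ is arbitrary.

For (ii), let $x\in\partial D\setminus\cF_{\partial D}(u)$. Some neighborhood of $x$ meets $D$ in a connected set on which $u$ has no zero. This set lies in one cell, so $x$ belongs to exactly one trace. Conversely, no point of a trace belongs to $\cF_{\partial D}(u)$. By (i), $\cF_{\partial D}(u)$ is $\cH^{d-1}$-null, and so has empty interior in $\partial D$. It is thus the union of the relative boundaries of the disjoint open sets $\omega_i$.

For (iii), the set $\Sigma_{2^{-k}}(u)\setminus\Sigma_{2^{-k-1}}(u)$ can be covered by $C2^{k(d-2+\delta)}$ balls of radius $2^{-k-1}$ centered in it. In each of these balls $u$ is regular, so the interface has measure at most $C2^{-k(d-1)}$ there. These contributions are summable because $\delta<1$. The set $\overline D\setminus\Sigma_{1/2}(u)$ is covered by finitely many balls in which $u$ is regular, and $\cH^{d-1}(\Sigma(u))=0$. Hence $\cH^{d-1}(\cF(u))<\infty$. Since $\partial\Omega_i\subset\cF(u)\cup\partial D$, each cell has finite perimeter.

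For the last assertion, take $L_0:=\min\{1,\eps(d,N,1,\delta)/2\}$.
\end{proof}

\subsection{Regular contact points}
From now on $D$ is of class $C^1$. Rescalings about boundary points, at scales tending to zero, form an admissible sequence if $\eta_n\to0$ slowly enough. Their limit domain is a half-space. The next lemma is the classification of \cite[Section 4]{OV}; we check that it holds for the limits considered here.

\begin{lemma}\label{lem:gap}
There is $\delta_d\in(0,1)$ with the following property. Let $U\in H^1_{\rm loc}(\R^d;\R^N)$ be nonzero, nonnegative, segregated and $\gamma$-homogeneous. Assume that $U$ vanishes outside $D_\infty=\{y_d>0\}$ and satisfies \eqref{eq:limit}. Then, up to relabeling and a constant factor, one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\gamma=1$ and $U=(y_d^+,0,\dots,0)$;
\item $\gamma=2$ and $U=\big((e\cdot y)^+y_d^+,(e\cdot y)^-y_d^+,0,\dots,0\big)$, where $e\perp e_d$ is a unit vector;
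\item $\gamma\ge2+\delta_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If only $U_1$ and $U_2$ can be nonzero, then $U_1-U_2$ is harmonic in $D_\infty$. Its odd extension is a harmonic polynomial. This gives (a), (b) or $\gamma\ge3$.

Otherwise there are two nonzero components whose positivity sets together occupy at most two thirds of the half-sphere. Some nontrivial linear combination of them is orthogonal to the first Dirichlet eigenfunction of the half-sphere. Since both components are subharmonic, this combination has Rayleigh quotient at most $\gamma(\gamma+d-2)$.

Suppose that (c) fails for every choice of $\delta_d$. A limit of normalized combinations is then orthogonal to the first eigenfunction and has Rayleigh quotient at most $2d$. It is thus a second eigenfunction, and it vanishes on a set of positive measure. This is impossible.
\end{proof}

Call a number $S$ \emph{forbidden} if $S<d+4+2\delta_d$ and $S\notin\{d+2,d+4\}$. By Lemmas~\ref{lem:pinched} and~\ref{lem:gap}, the index of a pinched sequence at boundary points cannot converge to a forbidden number.

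\begin{lemma}[Trapping]\label{lem:trap}
Let $S$ be forbidden and $S'<S$. There is $r_*>0$ such that, for $x\in\partial D$ and $r\le r_*$, the inequality $\cN(x,r)\le S'$ implies $\cN(x,2^{-k}r)\le S$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Otherwise there are $x_n\in\partial D$ and $r_n\to0$ with $\cN(x_n,r_n)\le S'$, and a first index $k_n$ with $\cN(x_n,2^{-k_n}r_n)>S$. By Lemma~\ref{lem:almost}, $k_n\to\infty$.

Take $q_n\to\infty$ slowly, with $2q_n\le k_n$. By the choice of $k_n$, the point $x_n$ is $2^{-q_n}$-pinched at scale $2^{q_n-k_n}r_n$. The corresponding index $\cN(x_n,2^{2q_n-k_n}r_n)$ is at most $S$. By Lemma~\ref{lem:almost} it is at least $(1-o(1))S$. So it converges to the forbidden number $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
\emph{Step 1. The index near $x_0$.}
Let $x\in\cF_{\partial D}(u)$. Suppose that $\cN(x,2^{-k}r)\le S<d+4+2\delta_d$ for some $r$ and all $k$. For each $\eta=2^{-q}$, infinitely many of the scales $2^{-k}r$ are $\eta$-pinched; otherwise the index would tend to zero, contrary to \eqref{eq:lower}. So we obtain a blow-up of type (a) or (b) in Lemma~\ref{lem:gap}. Type (a) is excluded by Lemma~\ref{lem:stability}, because $x$ is a contact point. Hence a subsequence of $\cN(x,2^{-k}r)$ converges to $d+4$.

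Combined with Lemma~\ref{lem:trap}, this has two consequences for each small $\sigma>0$.
\begin{itemize}
\item We have $\cN(x,r)\ge d+4-\sigma$ for all $x\in\cF_{\partial D}(u)$ and all small $r$, uniformly in $x$. Otherwise the index would be trapped below $d+4-\sigma/2$.
\item For $x_0\in\cR_{\partial D}(u)$ there are arbitrarily small radii $r$ with $\cN(x_0,r)<d+4+\sigma/3$.
\end{itemize}
Fix a small radius $r$ as in the second item. The same inequality holds at all $x\in\partial D$ close to $x_0$. By Lemmas~\ref{lem:trap} and~\ref{lem:almost}, $\cN(x,t)\le d+4+\sigma$ for these $x$ and all $t\le r/2$. Therefore
\begin{equation}\label{eq:uniform}
\cN(x,r)\to d+4\qquad\text{as }(x,r)\to(x_0,0)\text{ with }x\in\cF_{\partial D}(u).
\end{equation}
This proves (i) and the relative openness of $\cR_{\partial D}(u)$.

\emph{Step 2. Flatness.}
Let $x_n\in\cF_{\partial D}(u)$ tend to $x_0$, and let $r_n\to0$. By \eqref{eq:uniform}, $x_n$ is $\eta_n$-pinched at scale $r_n$ for some $\eta_n\to0$. So a subsequence of the normalized rescalings converges to a function $U$ of type (b). Let $\Gamma:=\{e\cdot y=y_d=0\}$.

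Lemma~\ref{lem:stability} applies at every point of $\{y_d\ge0\}\setminus\Gamma$. Hence the rescaled contact sets accumulate only on $\Gamma$. Near any point of $\Gamma$, the same lemma gives points of two different traces in a small connected piece of the boundary, and such a piece must contain a contact point. Thus the rescaled contact sets converge to $\Gamma$ locally in the Hausdorff distance.

It follows that, for every $\epsilon>0$, the closed set $\cF_{\partial D}(u)$ is $\epsilon$-Reifenberg flat of dimension $d-2$ at all its points near $x_0$ and all small scales. Reifenberg's theorem \cite{Reif,DDT} states that such a set is locally $\alpha$-bi-H\"older homeomorphic to a $(d-2)$-dimensional ball, with $\alpha\to1$ as $\epsilon\to0$. This proves (ii).

\emph{Step 3. Clean-up and orthogonality.}
For contact points $x$ near $x_0$ and small $r$, Step 2 shows that two components each carry almost half of $\int_{B_r(x)}|u|^2$. By continuity in $r$, and then in $x$ at a fixed radius, these are always the same two components. Call them $u_j$ and $u_k$.

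Let $w_n\in D$ tend to $x_0$. Let $x_n$ be a contact point nearest to $w_n$, and put $r_n:=|w_n-x_n|$. After rescaling and passing to a subsequence, $w_n$ converges to a point $w$. By Step 2, $w$ is at distance $1$ from $\Gamma$. By Lemma~\ref{lem:stability}, $u$ is regular near $w_n$ for large $n$, and only $u_j$ and $u_k$ can be nonzero there. This proves (iii).

Suppose in addition that $w_n\in\cF(u)$. Then $e\cdot w=0$ and $w_d>0$, since at any other point case (a) of Lemma~\ref{lem:stability} would apply. Near $w$, the Laplacian of the rescaled difference $u_j-u_k$ tends to zero uniformly. So this difference converges in $C^1$ to a nonzero multiple of $(e\cdot y)y_d$. The unit normal to $\cF(u)$ at $w_n$ therefore converges, up to sign, to $e$. This vector is tangent to $\partial D$ at $x_0$, which proves (iv).
\end{proof}

\end{document}
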